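\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ct}{\chi_{\mathrm{top}}}

\begin{document}

\title{Note on the biased odd cycle game: chromatic number vs.\ capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Duffus, {\L}uczak and R\"odl asks whether Maker can claim an odd cycle in the $(1:b)$ game on the edges of any graph whose chromatic number is large in terms of $b$ alone. We prove this for vertex-transitive graphs, and for all graphs when the chromatic number is replaced by its topological lower bound. In both cases the bound is $O(b\log b)$, which is optimal up to the logarithm. The problem for arbitrary graphs is not resolved here.
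\end{abstract}

\maketitle

\section{Introduction}

This note settles two cases of a conjecture on biased games (Conjecture~\ref{conj} below) by comparing both the game and the chromatic number with an electrical parameter. We begin with the definitions. (See \cite{AHK,FGK} for more background.)

Graphs are finite and simple. In the \emph{$(1:b)$ odd cycle game} on a graph $G$, Maker and Breaker alternately claim free edges of $G$, Maker one per turn and Breaker $b$. Maker wins if her edges eventually contain an odd cycle, and otherwise Breaker wins. Either player may start.

The following problem originates with Duffus, {\L}uczak and R\"odl \cite{DLR}, who asked it for the game played on vertices. For the edge form see \cite{AHK} and \cite[Question 1.1]{FGK}.

\begin{conj}\label{conj}
For every $b$ there is a $k$ such that Maker wins the $(1:b)$ odd cycle game on every graph $G$ with $\chi(G)\ge k$.
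\end{conj}

For $b=1$ this follows from strategy stealing. For $b\ge2$, Alon, Hefetz and Krivelevich \cite{AHK} showed that $\chi(G)\ge C(b)\log n$ is enough, where $n=|V(G)|$, and also treated graphs that remain highly chromatic after many edges are deleted. Ferber et al.\ \cite{FGK} treated graphs of linear minimum degree, and non-bipartite graphs of edge-connectivity at least $C(b)\log n$. The latter result covers non-bipartite vertex-transitive graphs of degree at least $C(b)\log n$. The bounds below involve neither $n$ nor the degrees.

We need two relatives of $\chi$. Put
\[
\mathcal C(G)=\{x\in\RR^{V(G)}:\ uv\in E(G)\text{ whenever }x_u>0>x_v\},
\]
and let $\ct(G)$ be the least $d$ for which there is a continuous odd map $\mathcal C(G)\to\RR^d$ vanishing only at $0$. This is one more than the $\mathbb Z_2$-index of the box complex $\mathsf B_0(G)$. It lies between Lov\'asz's topological bound and $\chi(G)$ \cite{MZ}, and it equals $\chi(G)$ for Kneser, Schrijver and generalized Mycielski graphs (see \cite{ST}). The \emph{path-chromatic number} of $G$ \cite{Sey} is the least $k$ such that $G$ has a path-decomposition whose bags induce $k$-colorable graphs.

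\emph{From now on $b$ is a positive integer and $K=500\,b\ln(2b)$.}

\begin{thm}\label{main}
Suppose Breaker wins the $(1:b)$ odd cycle game on $G$. Then:
\begin{itemize}
\item[(a)] if $G$ is vertex-transitive, $\chi(G)\le 16K+8$;
\item[(b)] $\ct(G)\le 144K+18$;
\item[(c)] $V(G)$ can be partitioned into at most $4K+1$ sets, each inducing a graph of path-chromatic number at most $64K+8$.
\end{itemize}
\end{thm}

Thus Conjecture~\ref{conj} holds, with $k=O(b\log 2b)$, for vertex-transitive graphs (for instance Cayley graphs of any degree) and for graphs with $\ct=\chi$. Breaker wins on the complete graph with $2b+2$ vertices \cite{BP}, so (a) and (b) are sharp up to a factor $O(\log 2b)$. We do not prove the conjecture in general, and we prove nothing about the vertex game. Part (c) is what we can say about an arbitrary counterexample. It does not bound $\chi(G)$, since shift graphs have path-chromatic number two \cite{Sey}.

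Theorem~\ref{main} follows quickly from two lemmas, whose statements need one more definition. For a graph $H$, a function $g:V(H)\to\RR$ and a vertex $v$, let
\[
Q_H(g)=\sum_{uw\in E(H)}(g(u)+g(w))^2,\qquad \capa_H(v)=\min\{Q_H(g):g(v)=1\}.
\]
This \emph{capacity} is zero exactly when the component of $v$ is bipartite, and it cannot increase when we pass to a subgraph containing $v$.

\begin{lem}\label{game}
If $H$ is nonempty and $\capa_H(v)\ge K$ for every $v\in V(H)$, then Maker wins the $(1:b)$ odd cycle game on $H$.
\end{lem}

\begin{lem}\label{color}
If $X\subseteq V(H)$ and $\capa_H(v)\le \kappa$ for every $v\in X$, then $\chi(H[X])\le16\kappa+8$.
\end{lem}

For Lemma~\ref{game} we show that the family of edge sets whose deletion makes $H$ bipartite is $2^{-1/b}$-small in the sense of Talagrand \cite{Tal}. The plan of counting cutsets by assigning them disjoint events, under a uniform capacity hypothesis, is that of Easo, Severo and Tassion \cite{EST}. We need an exponential bound with base close to $1$, and obtain it from uniform spanning trees together with a spectral embedding argument in the manner of Lyons and Oveis Gharan \cite{LO}. Lemma~\ref{color} is a discrete form of the stability inequality for harmonic maps into spheres \cite{SU}. Similar second variations on graphs are used in the study of synchronization, e.g.\ in \cite{MB}.

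\section{Proof of Theorem~\ref{main}}

If Maker wins on a subgraph of $G$, she wins on $G$. So by Lemma~\ref{game}, every nonempty subgraph $H$ of $G$ has a vertex $v$ with $\capa_H(v)<K$. When $G$ is vertex-transitive, $\capa_G$ is constant, and Lemma~\ref{color} gives (a).

In general, by repeatedly deleting a vertex of small capacity, we may label the vertices $1,\dots,n$ so that
\[
\capa_{G_i}(i)<K\quad\text{for all }i,\qquad\text{where }G_i=G[\{i,\dots,n\}].
\]
Let $X_t=\{v\ge t:\capa_{G_t}(v)\le4K\}$. By Lemma~\ref{color},
\begin{equation}\label{bags}
\chi(G[X_t])\le 64K+8 .
\end{equation}
By monotonicity of capacity, $\{t:v\in X_t\}$ is an interval with right endpoint $v$.

\begin{obs}\label{few}
Each vertex $i$ has at most $4K$ neighbors $w>i$ with $w\notin X_i$.
\end{obs}

\begin{proof}
Take $g$ with $g(i)=1$ and $Q_{G_i}(g)<K$. If $|g(w)|\ge1/2$, then $g/g(w)$ shows that $w\in X_i$. Every other neighbor $w>i$ contributes more than $1/4$ to $Q_{G_i}(g)$.
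\end{proof}

The edges $iw$ with $w>i$ and $w\notin X_i$ therefore form a graph $F$ with $\chi(F)\le4K+1$. If $U$ is a color class of $F$, the sets $X_t\cap U$ are the bags of a path-decomposition of $G[U]$. With \eqref{bags}, this gives (c).

We turn to (b). Let $d=\lfloor4K\rfloor$ and $M=\lfloor64K+8\rfloor$, and partition each $X_t$ into independent sets $X_{t,1},\dots,X_{t,M}$ (some possibly empty). Define linear maps $\Phi_t:\RR^n\to\RR^{M+2d+1}$ by
\[
\Phi_t(x)=\Bigg(\Big(\sum_{v\in X_{t,c}}x_v\Big)_{1\le c\le M},\ \Big(\sum_{v\ge t}v^rx_v\Big)_{0\le r\le 2d}\Bigg).
\]

\begin{claim}\label{nonzero}
Let $0\ne x\in\mathcal C(G)$, and let $i$ and $j$ be the first and last vertices of the support of $x$. Then $\Phi_t(x)\neq0$ for $i\le t\le j$.
\end{claim}

\begin{proof}
The nonzero entries of $x$ on an independent set all have the same sign. So we are done if the support of $x$ meets $X_t$; suppose it does not.

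We may assume $x_i>0$. Let $N=\{v\ge t:x_v<0\}$. Each $v\in N$ is a later neighbor of $i$. It lies outside $X_t$, and hence outside $X_i$, so $|N|\le d$ by Observation~\ref{few}. If $x_v\le0$ for all $v\ge t$, then $\sum_{v\ge t}x_v\le x_j<0$. Otherwise the polynomial $p(z)=\prod_{v\in N}(z-v)^2$, which has degree at most $2d$, satisfies $\sum_{v\ge t}p(v)x_v>0$. In either case one of the last $2d+1$ coordinates of $\Phi_t(x)$ is nonzero.
\end{proof}

For $x\neq0$ let $\tau(x)=\sum_v v|x_v|/\sum_v|x_v|$ and $\lambda_t(x)=\max\{0,1-|t-\tau(x)|\}$. Set $\Phi(0)=0$ and
\[
\Phi(x)=\Big(\sum_{t\text{ odd}}\lambda_t(x)\Phi_t(x),\ \sum_{t\text{ even}}\lambda_t(x)\Phi_t(x)\Big).
\]
This map is continuous and odd. For $0\neq x\in\mathcal C(G)$, at least one $\lambda_t(x)$ is positive, and at most one of each parity. Any such $t$ lies between the first and last vertices of the support of $x$, since $\tau(x)$ does. Claim~\ref{nonzero} now shows that $\Phi(x)\ne0$, so
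\[
\ct(G)\le2(M+2d+1)\le144K+18.\qquad\qed
\]

\section{Proof of Lemma~\ref{game}}

We use Beck's biased Erd\H os--Selfridge criterion \cite{Beck}. Let $\cP$ be a family of subsets of a finite board with
\begin{equation}\label{beck}
\sum_{P\in\cP}2^{-|P|/b}<1/2 .
\end{equation}
Then a player who takes one element per turn, against an opponent who takes at most $b$, can claim an element of every $P\in\cP$, even as second player.

Passing to a component, we may assume that $H=(V,E)$ is connected. It is not bipartite. Let $\cP$ consist of the minimal sets $P\subseteq E$ for which $H-P$ is bipartite. If Maker's edges meet every $P\in\cP$, they contain an odd cycle. So it is enough to prove \eqref{beck}.

By minimality, $H-P$ is connected for each $P\in\cP$, and each edge of $P$ has both ends on the same side of the bipartition of $H-P$. Any spanning tree of $H-P$ therefore determines $P$. Writing $T(\cdot)$ for the number of spanning trees, we get
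\begin{equation}\label{trees}
\sum_{P\in\cP}\frac{T(H-P)}{T(H)}\le1 .
\end{equation}
We will show that each $P\in\cP$ satisfies
\begin{equation}\label{goal}
|P|\ge K/4\qquad\text{and}\qquad \frac{T(H)}{T(H-P)}\le e^{|P|/(3b)} .
\end{equation}
Since $\ln2>2/3$, \eqref{trees} and \eqref{goal} bound the sum in \eqref{beck} by $e^{-K/(12b)}<1/2$, as required.

\medskip

Fix $P\in\cP$ and put $m=|P|$. Let $B$ be the set of ends of edges of $P$, and let $D_v$ be twice the number of edges of $P$ at $v$. Thus $\sum_vD_v=4m$, and $D_v\ge2$ for $v\in B$. Consider the quadratic forms
\[
L(g)=\sum_{uw\in E\setminus P}(g(u)-g(w))^2,\qquad D(g)=\sum_vD_v\,g(v)^2 .
\]
Let $\varepsilon:V\to\{\pm1\}$ be the bipartition of $H-P$. For any $g$ and $v$, the capacity hypothesis gives
\begin{equation}\label{key}
Kg(v)^2\le Q_H(\varepsilon g)=L(g)+\sum_{uw\in P}(g(u)+g(w))^2\le L(g)+D(g).
\end{equation}
Taking $g\equiv1$ yields the first part of \eqref{goal}.

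The space $W=\{g:\sum_vD_vg(v)=0\}$ is a complement of the constants, so $L$ is positive definite on $W$. Choose a basis $(f_j)$ of $W$ that is orthonormal for $L$ and orthogonal for $D$, and let $\sigma_j=D(f_j)\ge0$. The Laplacian forms of $H-P$ and $H$ are $L$ and a form that is at most $L+D$. By the matrix-tree theorem, $T(H)/T(H-P)$ is the ratio of the determinants of these Laplacian forms on $W$. Hence
\begin{equation}\label{det}
\frac{T(H)}{T(H-P)}\le\prod_j(1+\sigma_j).
\end{equation}
We need two estimates for the $\sigma_j$. The first says that few of them are large.

\begin{claim}\label{trace}
$\sum_j\sigma_j/(1+\sigma_j)\le4m/K$.
\end{claim}

\begin{proof}
Fix $v$, and let $\alpha_v=\sum_jf_j(v)^2/(1+\sigma_j)$ and $g=\sum_jf_j(v)f_j/(1+\sigma_j)$. Then $g(v)=L(g)+D(g)=\alpha_v$, so \eqref{key} gives $\alpha_v\le1/K$. Now multiply by $D_v$ and sum over $v$.
\end{proof}

The second estimate controls the very large $\sigma_j$, and rests on the following point.

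\begin{obs}\label{cut}
If $h:V\to[0,1]$ has $h(B)=\{0,1\}$, then $L(h)\ge1/4$.
\end{obs}

\begin{proof}
This is clear if $h$ changes by at least $1/2$ along some edge of $H-P$. Otherwise, since $H-P$ is connected, there is a vertex $v$ with $h(v)\in[1/4,3/4]$. The function $g=\min\{h,1-h\}$ has $D(g)=0$ and $L(g)\le L(h)$. So \eqref{key} gives $L(h)\ge K/16\ge1/4$.
\end{proof}

\begin{claim}\label{tail}
For $s>0$, the number $N(s)$ of indices $j$ with $\sigma_j\ge s$ is at most $23m/\sqrt s$.
\end{claim}

\begin{proof}
Assume $N(s)>0$, and let $a(v)=\sum_{j:\sigma_j\ge s}f_j(v)^2/\sigma_j$. Since $\sum_vD_va(v)=N(s)$, there is an $x\in B$ with $a:=a(x)\ge N(s)/(4m)$. The function
\[
f=\frac1a\sum_{j:\sigma_j\ge s}\frac{f_j(x)}{\sigma_j}\,f_j
\]
satisfies
\[
f(x)=1,\qquad D(f)=1/a,\qquad L(f)\le1/(sa).
\]
Each $y\in B$ with $f(y)\ge1/2$ contributes at least $1/2$ to $D(f)$, so there are at most $2/a$ such vertices. Let $p_1<\dots<p_k=1$ be the values taken by $f$ on $B$ that lie in $(1/2,1]$, and put $p_0=1/2$. Then $k\le2/a$.

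Let $h_i=\min\{\max\{f,p_{i-1}\},p_i\}$. On $B$ this function takes only the values $p_{i-1}$ and $p_i$. It takes both, because $f(x)=1$ and, as $f\in W$, some $y\in B$ has $f(y)\le0$. Observation~\ref{cut}, after rescaling, gives $L(h_i)\ge(p_i-p_{i-1})^2/4$. Along any edge, the absolute increments of the $h_i$ add up to at most that of $f$. Therefore
\[
\frac1{sa}\ge L(f)\ge\sum_{i=1}^kL(h_i)\ge\frac14\sum_{i=1}^k(p_i-p_{i-1})^2\ge\frac1{16k}\ge\frac a{32}.
\]
It follows that $N(s)\le4ma\le4m\sqrt{32/s}\le23m/\sqrt s$.
\end{proof}

To combine the claims, note that $\ln(1+u)\le\frac u{1+u}(1+\ln(1+u))$ for $u\ge0$. Applying this with $u=\min\{\sigma,K^2\}$ gives, for any $\sigma\ge 0$,
\[
\ln(1+\sigma)\le\big(1+\ln(1+K^2)\big)\frac{\sigma}{1+\sigma}+\ln\max\{1,\sigma/K^2\}.
\]
So by Claims~\ref{trace} and~\ref{tail},
\begin{align*}
\sum_j\ln(1+\sigma_j)&\le\big(1+\ln(1+K^2)\big)\frac{4m}K+\int_{K^2}^\infty N(s)\,\frac{ds}s\\
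&\le\big(50+4\ln(1+K^2)\big)\frac mK .
\end{align*}
Our choice of $K$ gives $50+4\ln(1+K^2)\le100+16\ln(2b)\le161\ln(2b)$, so the last expression is at most $m/(3b)$. With \eqref{det}, this proves \eqref{goal}.\qed

\section{Proof of Lemma~\ref{color}}

Choose unit vectors $\phi_v\in\RR^3$, for $v\in V(H)$, so as to minimize $\sum_{uv\in E(H)}a_{uv}$, where $a_{uv}=\langle\phi_u,\phi_v\rangle$.

\begin{claim}\label{stable}
For every $g:V(H)\to\RR$,
\[
\sum_{uv\in E(H)}(1+a_{uv})^2\big(g(u)^2+g(v)^2\big)\le2Q_H(g).
\]
\end{claim}

\begin{proof}
Given vectors $\xi_v\perp\phi_v$, replace each $\phi_v$ by $(\phi_v+s\xi_v)/\sqrt{1+s^2|\xi_v|^2}$. The objective is minimal at $s=0$, so its coefficient of $s^2$ is nonnegative:
\[
\sum_{uv\in E(H)}\Big(\langle\xi_u,\xi_v\rangle-\tfrac12a_{uv}\big(|\xi_u|^2+|\xi_v|^2\big)\Big)\ge0 .
\]
Let $\pi_v$ be the orthogonal projection onto $\phi_v^\perp$. Take $\xi_v=g(v)\pi_ve$, and sum the resulting inequalities over the three standard basis vectors $e$. Since $\operatorname{tr}\pi_v=2$ and $\operatorname{tr}\pi_u\pi_v=1+a_{uv}^2$, we obtain
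\[
\sum_{uv\in E(H)}\Big((1+a_{uv}^2)\,g(u)g(v)-a_{uv}\big(g(u)^2+g(v)^2\big)\Big)\ge0 .
\]
Substituting $2g(u)g(v)=(g(u)+g(v))^2-g(u)^2-g(v)^2$ turns this into
\[
\sum_{uv\in E(H)}(1+a_{uv})^2\big(g(u)^2+g(v)^2\big)\le\sum_{uv\in E(H)}(1+a_{uv}^2)(g(u)+g(v))^2,
\]
and the right side is at most $2Q_H(g)$.
\end{proof}

For $v\in X$, apply Claim~\ref{stable} to a function $g$ with $g(v)=1$ and $Q_H(g)\le\kappa$. It shows that $v$ has at most $2\kappa$ neighbors $u$ with $a_{uv}\ge0$. Now split $X$ into eight classes by assigning each $v$ to a closed octant containing $\phi_v$. Two vertices $u,v$ of the same class have $\langle\phi_u,\phi_v\rangle\ge0$, so each class induces a graph of maximum degree at most $2\kappa$. Hence $\chi(H[X])\le8(2\kappa+1)$.\qed

\end{document}
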